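\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[left=3cm,right=3cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mQ}{\mathcal{Q}}
\newcommand{\mU}{\mathcal{U}}
\newcommand{\W}{{\textstyle\bigwedge}}
\newcommand{\sEnd}{\mathcal{E}nd}
\newcommand{\cX}{\mathsf{c}_2(X)}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\oH}{H}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Pic}{Pic}

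\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\title{Modular Schur bundles on the Fano variety of lines: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mQ$ be the tautological quotient bundle on the Fano variety of lines of a very general cubic fourfold. Fatighenti and Onorati proved that the Schur functors $\Sigma_\lambda\mQ$ are polystable and modular, decided which of them are atomic, and found their Ext-groups for a list of partitions. We give short proofs of these three theorems, with no induction on $\lambda$ and no case-by-case decomposition of tensor products. We also obtain that every $\Sigma_\lambda\mQ$ is slope stable, and we find the dimensions of all its Ext-groups whenever $\lambda_2-\lambda_4\leq3$.
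\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The theory of sheaves on K3 surfaces has been extended to hyper-K\"ahler manifolds of higher dimension through three classes of objects: the \emph{hyper-holomorphic} bundles of Verbitsky \cite{Ver}, the \emph{modular} sheaves of O'Grady \cite{OG}, and the \emph{atomic} sheaves of Beckmann and Markman \cite{Bec,Mar24}. On a fourfold $X$ of type $\operatorname{K3}^{[2]}$, a vector bundle $E$ of rank $r$ is modular when its discriminant
\[ \Delta(E)=c_1(E)^2-2r\ch_2(E) \]
is a rational multiple of $\cX=c_2(T_X)$.

A basic example is the quotient bundle $\mQ$, of rank $4$, on the Fano variety of lines of a cubic fourfold \cite{OG}. Fatighenti \cite{Fat} found that $\W^2\mQ$ is modular and not rigid. Fatighenti and Onorati \cite{FO} then studied all the Schur functors $\Sigma_\lambda\mQ$, and Frassineti and Tufo \cite{FT} did the same on Debarre--Voisin fourfolds. The purpose of this note is to give simpler proofs of the three main theorems of \cite{FO}.

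Throughout, $X\subset\Gr(2,V_6)$ is the Fano variety of lines of a very general cubic fourfold, $\lambda=(\lambda_1,\lambda_2,\lambda_3,\lambda_4)$ is a partition, and $r_\lambda$ is the rank of $\Sigma_\lambda\mQ$.

\begin{theorem}[{\cite[Theorem~1]{FO}}]\label{thm:A}
The bundle $\Sigma_\lambda\mQ$ is slope polystable and modular, with
\[ \Delta(\Sigma_\lambda\mQ)=\frac{\delta(\lambda)}{4}\,r_\lambda^2\,\cX,\qquad
\delta(\lambda)=\frac{3\sum_i\lambda_i^2-2\sum_{i<j}\lambda_i\lambda_j+12\lambda_1+4\lambda_2-4\lambda_3-12\lambda_4}{60}. \]
\end{theorem}

In \cite{FO} the discriminant is obtained by a chain of inductions based on Pieri's rule. D'Andrea, Fatighenti and Onorati later gave a proof valid in any rank \cite{DFOa}. They first show that $\Delta(\Sigma_\lambda E)$ is proportional to $\Delta(E)$, using power sums in the representation ring, and then identify the constant through the action of a Casimir element. In \cite{DFOb} they express the whole Chern character by means of derivations of the ring of symmetric functions.

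We use only that Weyl's determinant is alternating in the weight as well as in the Chern roots. This forces $\Delta(\Sigma_\lambda\mQ)/r_\lambda^2$ to be a symmetric quadratic polynomial in $\lambda+(3,2,1,0)$, invariant under translations. Such a polynomial is determined by two values, and $\mO_X$ and $\mQ$ supply them. The expansion of Weyl's formula involved here is classical: its leading term is the dimension formula, and its quadratic term is Dynkin's formula for the index of a representation \cite{Dyn}.

\begin{theorem}[{\cite[Theorem~2]{FO}}]\label{thm:B}
The bundle $\Sigma_\lambda\mQ$ is atomic if and only if $\lambda_1=\lambda_2=\lambda_3$ or $\lambda_2=\lambda_3=\lambda_4$. In these cases it is slope stable and rigid.
\end{theorem}

The proof in \cite{FO} computes $\ch_3$ and $\ch_4$ of every $\Sigma_\lambda\mQ$ and ends with a quartic Diophantine equation. We never compute $\ch_4$. The same symmetry argument, with $\W^2\mQ$ as a third test bundle, gives
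\begin{equation}\label{eq:chi}\tag{$*$}
\chi(\Sigma_\lambda\mQ,\Sigma_\lambda\mQ)=\Big(3\big(3\delta(\lambda)-1\big)^2-\frac{\varepsilon(\lambda)}{40}\Big)r_\lambda^2 .
\end{equation}
Here, writing $(a,b,c)=(\lambda_1-\lambda_2,\lambda_2-\lambda_3,\lambda_3-\lambda_4)$,
\[ \varepsilon(\lambda)=e^2+et+t^2+3(s+1)e+3(s+3)t,\qquad s=a+c,\quad t=ac,\quad e=b(a+b+c+4). \]
Atomicity turns out to mean $\varepsilon(\lambda)=0$, and this visibly amounts to $b=ac=0$.

For the last statement, let $k(\lambda)=0$ if at least three entries of $\lambda$ coincide, $k(\lambda)=2$ if the four entries are distinct, and $k(\lambda)=1$ otherwise.

\begin{theorem}\label{thm:C}\leavevmode
\begin{enumerate}
\item For every $\lambda$, the bundle $\Sigma_\lambda\mQ$ is simple and slope stable.
\item For every $\lambda$, we have $\Ext^1(\Sigma_\lambda\mQ,\Sigma_\lambda\mQ)\supset(\W^3V_6^\vee)^{\oplus k(\lambda)}$.
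\item If $\lambda_2-\lambda_4\leq3$ or $\lambda_1-\lambda_3\leq3$, then this inclusion is an equality, and
\[ \ext^2(\Sigma_\lambda\mQ,\Sigma_\lambda\mQ)=\Big(3\big(3\delta(\lambda)-1\big)^2-\frac{\varepsilon(\lambda)}{40}\Big)r_\lambda^2+40k(\lambda)-2 . \]
\end{enumerate}
\end{theorem}

This contains \cite[Theorem~3]{FO}, which gives item (1) in the range of item (3), item (2) in general, and item (3) for part of that range (see Remark~\ref{rmk:table}). Item (1) is the first half of \cite[Conjecture~1]{FO} for a very general cubic. As in \cite{Fat,FO}, we combine the Koszul complex with Bott's theorem. However, we do not list the summands of $\sEnd(\Sigma_\lambda\mQ)$: a single estimate treats half of them, and Verbitsky's hard Lefschetz theorem carries the result over to their duals. Item (1) follows from the case of $\W^2\mQ$ by a holonomy argument of the kind developed by Balaji and Koll\'ar \cite{BK}. No result of \cite{FO,DFOa,DFOb} is used in the proofs.
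\medskip

{\bf Plan of the paper.} Section~\ref{sec:prelim} collects the general theorems we rely on and two elementary facts about $\mQ$. Section~\ref{sec:Chern} contains the symmetry argument, from which Theorem~\ref{thm:A} follows in Section~\ref{sec:A}. The cohomological estimate is in Section~\ref{sec:Ext}. Theorems~\ref{thm:B} and~\ref{thm:C} are proved in Sections~\ref{sec:B} and~\ref{sec:C}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Schur functors and Bott's theorem}
We allow $\lambda$ to be any dominant weight $\lambda_1\geq\dots\geq\lambda_4$ in $\ZZ^4$, and we write $|\lambda|=\sum\lambda_i$. The dual of $\Sigma_\lambda$ is $\Sigma_{\lambda^*}$, where $\lambda^*=(-\lambda_4,\dots,-\lambda_1)$. Adding $1$ to every entry of $\lambda$ twists $\Sigma_\lambda$ by the determinant.

Let $\widetilde\mU$ and $\widetilde\mQ$ be the tautological subbundle and quotient bundle on $\Gr(2,V_6)$. Given dominant weights $\nu\in\ZZ^4$ and $\mu\in\ZZ^2$, put
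\[ (x_1,x_2,x_3,x_4\mid y_1,y_2)=(\nu\mid\mu)+(5,4,3,2,1,0). \]
Bott's theorem \cite[Corollary~4.1.9]{Wey} says that $\Sigma_\nu\widetilde\mQ\otimes\Sigma_\mu\widetilde\mU$ is acyclic if $x_i=y_j$ for some $i,j$. Otherwise its only non-zero cohomology group has degree $\#\{(i,j):x_i<y_j\}$. This group is $\Sigma_\gamma V_6$, where $\gamma+(5,4,3,2,1,0)$ is the decreasing rearrangement of $(x\mid y)$.

\subsection{The Fano variety of lines}
Let $Y\subset\PP(V_6)$ be the cubic. Then $X$ is the zero locus of a regular section of $\Sym^3\widetilde\mU^\vee$, and it is a hyper-K\"ahler fourfold of type $\operatorname{K3}^{[2]}$ \cite{BD}. In particular it is simply connected, $\chi(\mO_X)=3$ and $\int_X\cX^2=828$. Let $\mU$ and $\mQ$ be the restrictions of $\widetilde\mU$ and $\widetilde\mQ$, and let $h=c_1(\mQ)$. Slopes are taken with respect to $h$. The assumption that $Y$ is very general is used only through the equality $\Pic(X)=\ZZ h$.

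For a bundle $E$ of rank $r$ we use Markman's twisted Chern character \cite{Mar20}, divided by the rank:
\[ \kappa(E)=\frac1r\ch(E)\,e^{-c_1(E)/r}=1+\kappa_2(E)+\kappa_3(E)+\cdots,\qquad \kappa_2(E)=-\frac{\Delta(E)}{2r^2}. \]
The stability and the discriminant of $\mQ$ are known from \cite{OG}. We include the standard arguments.

\begin{lemma}\label{lem:stable}
The bundle $\mQ$ is slope stable.
\end{lemma}
\begin{proof}
Suppose that $F$ is a torsion free quotient of $\mQ$, of rank $0<n<4$, with $c_1(F)=dh$ and $d/n\leq1/4$. Then $d\leq0$. As $F$ is globally generated, there is an injection $\mO_X^{\oplus n}\to F$. Its determinant is a non-zero section of $\mO_X(d)$, so $d=0$ and the injection is an isomorphism outside a subset of codimension at least $2$. We obtain a non-zero map $\mQ\to\mO_X$, that is, a non-zero linear form on $V_6$ vanishing on every line of $Y$. This is impossible, since the lines cover $Y$.
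\end{proof}

\begin{lemma}\label{lem:Q}
We have $\kappa_2(\mQ)=-\cX/32$ and $\kappa_3(\mQ)=0$.
\end{lemma}
\begin{proof}
Let $h/2\pm y$ be the Chern roots of $\mU^\vee$. In K-theory $\mQ=6-\mU$ and $T_X=\mU^\vee\otimes\mQ-\Sym^3\mU^\vee$. Hence
\begin{align*}
\kappa(\mQ)&=\tfrac14\big(6e^{-h/4}-2e^{-3h/4}\cosh y\big)=1-\tfrac1{32}(3h^2+8y^2)+\tfrac1{32}(h^3+6hy^2)+\cdots,\\
\ch(T_X)&=12e^{h/2}\cosh y-4\cosh^2y-2e^{3h/2}(\cosh y+\cosh3y)\\
&=4-(3h^2+8y^2)-2(h^3+6hy^2)+\cdots.
\end{align*}
Since $T_X$ is self-dual, $\ch_2(T_X)=-\cX$ and $\ch_3(T_X)=0$.
\end{proof}

\subsection{Hermite--Einstein metrics}\label{sec:HE}
Give $X$ the hyper-K\"ahler metric with K\"ahler class $h$. We need two general results.
\begin{itemize}
\item[(HE)] A bundle is slope polystable if and only if it has a Hermite--Einstein metric. Such a metric induces one on every Schur functor, and the holomorphic endomorphisms of a Hermite--Einstein bundle are exactly the parallel ones \cite{Kob,UY}.
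\item[(V)] A slope stable bundle $B$ whose classes $c_1(B)$ and $c_2(B)$ are $\operatorname{SU}(2)$-invariant is hyper-holomorphic \cite[Theorem~2.5]{Ver}. For a hyper-holomorphic bundle on a fourfold, the product with a generator of $\oH^2(X,\mO_X)$ is an isomorphism $\oH^1(X,B)\to\oH^3(X,B)$ \cite[Theorem~4.2A]{Ver}.
\end{itemize}
The class $\cX$ is $\operatorname{SU}(2)$-invariant, so (V) applies to every stable modular bundle with $c_1=0$. It will be used only for item (3) of Theorem~\ref{thm:C}.

\subsection{Atomic bundles}\label{sec:atomic}
We recall the following from \cite{LL,Bec}. The LLV algebra $\mathfrak g\subset\End(\oH^*(X,\QQ))$ contains the cup products with classes of degree $2$. It is isomorphic to $\mathfrak{so}(\widetilde\oH)$, where $\widetilde\oH=\QQ\alpha\oplus\oH^2(X,\QQ)\oplus\QQ\beta$ is the orthogonal sum of $\oH^2(X,\QQ)$, of dimension $23$, and of a hyperbolic plane $\langle\alpha,\beta\rangle$. As $X$ is of type $\operatorname{K3}^{[2]}$, there is a surjection of $\mathfrak g$-modules
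\[ \mathsf T\colon\Sym^2\widetilde\oH\longrightarrow\oH^*(X,\QQ) \]
whose kernel is spanned by the invariant tensor, which has rank $25$. We normalise it by $\mathsf T(\alpha^2)=1$. Then $\mathsf T(\alpha\beta)$ and $\mathsf T(\beta^2)$ span the $\mathfrak{so}(\oH^2)$-invariant classes of degree $4$ and $8$, so they are non-zero multiples of $\cX$ and of the class of a point.

A bundle $E$ is \emph{atomic} if its Mukai vector $\ch(E)\sqrt{\td_X}$ has the same annihilator in $\mathfrak g$ as some non-zero vector of $\widetilde\oH$. The bundle $\mO_X$ is atomic \cite{Bec,Mar24}.

\section{The twisted Chern character of a Schur functor}\label{sec:Chern}

Put $\rho=(3,2,1,0)$. Let $R=\bigoplus R_n$ be the graded ring of symmetric polynomials in $l=(l_1,\dots,l_4)$, with rational coefficients, that are invariant under translation by $(1,1,1,1)$. It is the ring of symmetric polynomials on the hyperplane $\sum l_i=0$, so it is freely generated in degrees $2$, $3$ and $4$. Thus
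\[ R_1=0,\qquad R_2=\QQ P,\qquad\text{where}\quad P(l)=\sum_{i<j}(l_i-l_j)^2 . \]
Expanding the squares, we see that $P(\rho)=20$ and
\begin{equation}\label{eq:P}
P(\lambda+\rho)=20+60\,\delta(\lambda).
\end{equation}

\begin{proposition}\label{prop:Phi}
Let $E$ be a bundle of rank $4$ on $X$. There are $\Phi_n\in R_n\otimes\oH^{2n}(X,\QQ)$ such that $\Phi=1+\Phi_2+\Phi_3+\Phi_4$ satisfies
\[ \kappa(\Sigma_\lambda E)=\Phi(\lambda+\rho)/\Phi(\rho)\qquad\text{for every }\lambda. \]
If $\kappa_3(E)=0$, then $\Phi_3=0$.
\end{proposition}
\begin{proof}
Let $z=(z_1,\dots,z_4)$ be variables and let $D(z)=\prod_{i<j}(z_i-z_j)$. The power series $\det(e^{l_iz_j})$ is alternating in $l$ and in $z$, and each of its monomials has the same degree in $l$ as in $z$. Therefore
\[ \det(e^{l_iz_j})=\frac{D(l)}{D(\rho)}\,D(z)\,\Phi(l,z),\qquad\Phi=\sum_{n\geq0}\Phi_n, \]
where $\Phi_n$ has bidegree $(n,n)$ and is symmetric in each set of variables. For $l=\rho$ the determinant is $\prod_{i<j}(e^{z_i}-e^{z_j})$, so $\Phi_0=1$. By Weyl's character formula, the character of $\Sigma_\lambda$ at $(e^{z_1},\dots,e^{z_4})$ is
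\begin{equation}\label{eq:Weyl}
\frac{D(\lambda+\rho)}{D(\rho)}\cdot\frac{\Phi(\lambda+\rho,z)}{\Phi(\rho,z)} .
\end{equation}

Now restrict to $\sum z_j=0$. The determinant and $D(l)$ are then invariant under translation of $l$. Hence so is $\Phi_n$, and in particular $\Phi_1=0$. Finally, take for the $z_j$ the Chern roots of $E$, each diminished by $c_1(E)/4$. Then \eqref{eq:Weyl} becomes $\ch(\Sigma_\lambda E)\,e^{-|\lambda|c_1(E)/4}$. This class has no component in $\oH^2$, so it equals $r_\lambda\kappa(\Sigma_\lambda E)$, with $r_\lambda=D(\lambda+\rho)/D(\rho)$. The last assertion holds because every symmetric cubic form on $\sum z_j=0$ is a multiple of $\sum z_j^3=24\kappa_3(E)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:A}}\label{sec:A}

Polystability follows from Lemma~\ref{lem:stable} and (HE).

Apply Proposition~\ref{prop:Phi} to $\mQ$, and write $\Phi_2=P\phi$ with $\phi\in\oH^4(X,\QQ)$. By \eqref{eq:P},
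\[ \kappa_2(\Sigma_\lambda\mQ)=\Phi_2(\lambda+\rho)-\Phi_2(\rho)=60\,\delta(\lambda)\,\phi . \]
Since $\delta(1,0,0,0)=1/4$, Lemma~\ref{lem:Q} gives $\phi=-\cX/480$. Hence $\Delta(\Sigma_\lambda\mQ)=-2r_\lambda^2\kappa_2(\Sigma_\lambda\mQ)=\frac14\delta(\lambda)r_\lambda^2\cX$. \qed
\medskip

Lemma~\ref{lem:Q} also gives $\Phi_3=0$. We record for later use that
\begin{equation}\label{eq:kappa}
\Phi=1-\frac{P}{480}\cX+\Phi_4,\qquad \kappa(\Sigma_\lambda\mQ)=1-\frac{\delta(\lambda)}{8}\cX+\kappa_4(\Sigma_\lambda\mQ).
\end{equation}

\section{Cohomology of the Schur functors of slope zero}\label{sec:Ext}

The Ext-groups of $\Sigma_\lambda\mQ$ are sums of cohomology groups of bundles $\Sigma_\nu\mQ$ with $|\nu|=0$. A special role is played by the weight
\[ \theta=(1,1,-1,-1). \]

\begin{proposition}\label{prop:Bott}
Let $\nu\neq0$ be a dominant weight with $|\nu|=0$.
\begin{enumerate}
\item If $\nu_2\leq3$, $\nu_2+\nu_3\leq0$ and $\nu\neq\theta$, then $\oH^0(\Sigma_\nu\mQ)=\oH^1(\Sigma_\nu\mQ)=0$.
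\item The bundle $\Sigma_{(1,0,0,-1)}\mQ$ is acyclic.
\item The groups $\oH^i(\Sigma_\theta\mQ)$, $0\leq i\leq4$, have dimensions $0,20,1,20,0$, and $\oH^1(\Sigma_\theta\mQ)\cong\W^3V_6^\vee$.
\end{enumerate}
\end{proposition}
\begin{proof}
The Koszul resolution of $\mO_X$ gives a spectral sequence
\[ \operatorname{E}_1^{-p,q}=\oH^q\big(\Gr(2,V_6),\Sigma_\nu\widetilde\mQ\otimes\W^p\Sym^3\widetilde\mU\big)\ \Longrightarrow\ \oH^{q-p}(X,\Sigma_\nu\mQ). \]
The bundles $\W^p\Sym^3\widetilde\mU$ have six irreducible summands $\Sigma_\mu\widetilde\mU$ in all, listed in the table below with the pairs $(y_1,y_2)=(\mu_1+1,\mu_2)$. Put $x=\nu+(5,4,3,2)$. For an integer $y$ that is not an entry of $x$, let $n(y)=\#\{i:x_i<y\}$. By Bott's theorem, a summand contributes only if neither $y_1$ nor $y_2$ is an entry of $x$, and then it contributes in total degree $q-p=n(y_1)+n(y_2)-p$.

(1) The hypotheses give $\nu_4\leq-1$, $\nu_3\leq0$ and $\nu_2\leq3$, that is, $x_4\leq1$, $x_3\leq3$ and $x_2\leq7$. So, whenever these numbers are defined,
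\[ n(1)\geq1,\qquad n(3),\,n(4),\,n(6)\geq2,\qquad n(7)\geq3 . \]
Moreover $n(y)=n(y+1)$ when both are defined. This yields the last row of the table.
\[
\begin{array}{ccccccc}\toprule
p & 0 & 1 & 2 & 2 & 3 & 4\\
\mu & (0,0) & (3,0) & (5,1) & (3,3) & (6,3) & (6,6)\\
(y_1,y_2) & (1,0) & (4,0) & (6,1) & (4,3) & (7,3) & (7,6)\\ \midrule
\text{lower bound for }q-p & 2 & 1 & 1 & 2 & 2 & 2\\ \bottomrule
\end{array}
\]
If the pair $(4,0)$ attains its bound, then $n(4)=2$ and $n(0)=0$. This means that $\nu_2\geq1$ and $\nu_4=-1$, and then $|\nu|=0$ forces $\nu=\theta$. If the pair $(6,1)$ attains its bound, then $n(6)=2$ and $n(1)=1$. This means that $\nu_2\geq3$ and $\nu_3\geq-1$, against $\nu_2+\nu_3\leq0$. So all contributions have total degree at least $2$.

(2) Here $x=(6,4,3,1)$ shares an entry with each of the six pairs.

(3) Here $x=(6,5,2,1)$, and only the pairs $(4,0)$, $(4,3)$ and $(7,3)$ contribute. As $\SL(V_6)$-modules they give $\W^3V_6\cong\W^3V_6^\vee$, $\CC$ and $\W^3V_6$, with $p=q-p=1,2,3$ respectively. A differential lowers $p$ and raises $q-p$, so all differentials vanish.
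\end{proof}

For $W=\CC^4$, Pieri's rule gives the isomorphisms of $\GL(W)$-modules
\begin{equation}\label{eq:Pieri}
\End(\Sym^mW)=\bigoplus_{n=0}^m\Sigma_{(n,0,0,-n)}W,\qquad \End(\W^2W)=\End(W)\oplus\Sigma_\theta W .
\end{equation}
Together with $\oH^1(\mO_X)=0$ and $\chi(\mO_X)=3$, they have the following immediate consequence (compare \cite{OG,Fat,FO}).

\begin{corollary}\label{cor:basic}
The bundles $\Sym^m\mQ$ are simple and rigid, and $\W^2\mQ$ is simple. Moreover $\chi(\mQ,\mQ)=3$ and $\chi(\W^2\mQ,\W^2\mQ)=-36$. \qed
\end{corollary}

\section{Proof of Theorem~\ref{thm:B}}\label{sec:B}

\subsection{The Euler characteristic}
Write $l_{ij}=l_i-l_j$. The space $R_4$ has dimension $2$, and it is spanned by $P^2$ and
\[ I(l)=(l_{12}l_{34})^2+(l_{13}l_{24})^2+(l_{14}l_{23})^2 . \]
For $l=\lambda+\rho$, in the notation of the introduction,
\[ l_{12}l_{34}=s+1+t,\qquad l_{14}l_{23}=s+3+e,\qquad l_{13}l_{24}=l_{12}l_{34}+l_{14}l_{23}, \]
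and $P=3s^2+12s+20+4e-4t$. Substituting, we find
\begin{equation}\label{eq:eps}
\varepsilon(\lambda)=\tfrac12I-P+7 .
\end{equation}

\begin{proposition}\label{prop:chi}
Formula \eqref{eq:chi} holds for every $\lambda$.
\end{proposition}
\begin{proof}
By \eqref{eq:kappa} the class $\kappa(\Sigma_\lambda\mQ)$ is self-dual, so Hirzebruch--Riemann--Roch gives
\[ \frac{\chi(\Sigma_\lambda\mQ,\Sigma_\lambda\mQ)}{r_\lambda^2}=\int_X\Phi(l)^2\cdot\frac{\td_X}{\Phi(\rho)^2},\qquad l=\lambda+\rho. \]
The first factor is $1-\frac P{240}\cX$ plus an element of $R_4\otimes\oH^8$. The second factor is $1+\frac16\cX$ plus a fixed class in $\oH^8$. As $\int_X\cX^2=828$, the integral lies in
\[ -\tfrac{23}{40}P+\langle1,P^2,I\rangle . \]
By \eqref{eq:P} and \eqref{eq:eps}, the value predicted by \eqref{eq:chi} is $\frac3{400}(P-40)^2-\frac1{40}(\frac12I-P+7)$, which lies in the same affine space. The difference of the two is therefore an affine function of $(P^2,I)$.

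For $\mO_X$, $\mQ$ and $\W^2\mQ$ we have $(P,I)=(20,26)$, $(35,56)$ and $(40,146)$. The predicted values are $3$, $3/16$ and $-1$, and they are correct by Corollary~\ref{cor:basic}. The three points $(P^2,I)$ are not collinear, so the difference is zero.
\end{proof}

\subsection{A numerical test for atomicity}
The ``only if'' part of the next lemma is due to Bottini \cite[Section~3]{Bot}.

\begin{lemma}\label{lem:atomic}
Let $E$ be a bundle of rank $r$ on $X$ with $\kappa_2(E)=-\frac\delta8\cX$ and $\kappa_3(E)=0$, where $\delta\in\QQ$. Then $E$ is atomic if and only if $\chi(E,E)=3(3\delta-1)^2r^2$.
\end{lemma}
\begin{proof}
Multiplication by $e^{-c_1(E)/r}$ is the exponential of a nilpotent element of $\mathfrak g$. So in the definition of atomicity we may replace the Mukai vector by
\[ w=\kappa(E)\sqrt{\td_X}=1+\frac{1-3\delta}{24}\cX+w_4,\qquad w_4\in\oH^8(X,\QQ). \]
By Section~\ref{sec:atomic}, $w=\mathsf T(f)$ with $f=\alpha^2+2u\alpha\beta+v\beta^2$, where $u$ and $v$ are fixed non-zero multiples of $1-3\delta$ and of $\int_Xw_4$ respectively.

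For $g\in\mathfrak g$ the tensor $gf$ has rank at most $4$, so it lies in $\ker\mathsf T$ only if it is zero. Hence $\Ann(w)=\Ann(f)$. If $v=u^2$, then $f=(\alpha+u\beta)^2$ has the same annihilator as $\alpha+u\beta$. If $v\neq u^2$, then $f$ has rank $2$, so $\Ann(f)$ preserves the plane $\langle\alpha,\beta\rangle$ and has dimension at most $1+\binom{23}2$. The annihilator of a non-zero vector of $\widetilde\oH$ has the larger dimension $\binom{24}2$. Thus $E$ is atomic exactly when $v=u^2$.

Finally,
\[ \frac{\chi(E,E)}{r^2}=\int_Xw^2=C(1-3\delta)^2+C'(v-u^2) \]
for constants $C$ and $C'\neq0$ that do not depend on $E$. The atomic bundle $\mO_X$ shows that $C=3$.
\end{proof}

\subsection{End of the proof}
By \eqref{eq:kappa}, Proposition~\ref{prop:chi} and Lemma~\ref{lem:atomic}, the bundle $\Sigma_\lambda\mQ$ is atomic if and only if $\varepsilon(\lambda)=0$. Since $s,t,e\geq0$, this happens exactly when $e=t=0$, that is, when $b=0$ and $ac=0$. This is the condition in the theorem. When it holds, $\Sigma_\lambda\mQ$ is a twist of some $\Sym^m\mQ$ or of its dual. It is then rigid and simple by Corollary~\ref{cor:basic}, and a simple polystable bundle is stable. \qed

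\section{Proof of Theorem~\ref{thm:C}}\label{sec:C}

\subsection{Stability}
Give $\mQ$ a Hermite--Einstein metric, and let $H\subset\operatorname{U}(4)$ be its holonomy group, acting on a fibre $W=\CC^4$. It is connected, because $X$ is simply connected. By (HE), $\Sigma_\lambda\mQ$ is simple if and only if $\Sigma_\lambda W$ is irreducible under $H$. So $W$ and $\W^2W$ are irreducible, by Corollary~\ref{cor:basic}.

The irreducibility of $W$ leaves four possibilities for the semisimple part of the complexified Lie algebra of $H$: $\mathfrak{sl}_2$ acting on $\Sym^3\CC^2$, $\mathfrak{so}_4$, $\mathfrak{sp}_4$ and $\mathfrak{sl}_4$. The centre acts by scalars, and the first three algebras act reducibly on $\W^2W$. Hence the algebra is $\mathfrak{sl}_4$, which acts irreducibly on every $\Sigma_\lambda W$. All the polystable bundles $\Sigma_\lambda\mQ$ are therefore simple, and so stable. This proves item (1).

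\subsection{The Ext-groups}
Write $\End(\Sigma_\lambda W)=\bigoplus_\nu(\Sigma_\nu W)^{\oplus m_\nu}$ as a $\GL(W)$-module. Only weights with $|\nu|=0$ occur, $m_\nu=m_{\nu^*}$, and
\begin{equation}\label{eq:Ext}
\Ext^1(\Sigma_\lambda\mQ,\Sigma_\lambda\mQ)=\bigoplus_\nu\oH^1(X,\Sigma_\nu\mQ)^{\oplus m_\nu}.
\end{equation}

\begin{lemma}\label{lem:mult}
We have $m_\theta=k(\lambda)$. If $m_\nu\neq0$, then $\nu_2\leq\lambda_2-\lambda_4$.
\end{lemma}
\begin{proof}
By \eqref{eq:Pieri} and since $\theta^*=\theta$,
\[ m_\theta=\dim\End_{\GL(W)}(\Sigma_\lambda W\otimes\W^2W)-\dim\End_{\GL(W)}(\Sigma_\lambda W\otimes W). \]
Suppose that the entries of $\lambda$ take $d$ distinct values, of which $j$ are taken more than once. By Pieri's rule both tensor products are multiplicity free, with $\binom d2+j$ and $d$ summands respectively. For $(d,j)=(1,1)$, $(2,1)$, $(2,2)$, $(3,1)$, $(4,0)$ the difference is $0,0,1,1,2$, which is $k(\lambda)$.

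The highest weight of any summand of $\Sigma_\lambda W\otimes\Sigma_{\lambda^*}W$ is the sum of $\lambda$ and a weight of $\Sigma_{\lambda^*}W$. All entries of such a weight are at most $-\lambda_4$. This gives the second claim.
\end{proof}

Item (2) follows from \eqref{eq:Ext}, Lemma~\ref{lem:mult} and Proposition~\ref{prop:Bott}(3).

For item (3), we may assume that $\lambda_2-\lambda_4\leq3$, replacing $\lambda$ by $\lambda^*$ if necessary. Let $\nu\neq0,\theta$ be a weight with $m_\nu\neq0$. By Lemma~\ref{lem:mult}, both $\nu$ and $\nu^*$ have second entry at most $3$. The sum $\nu_2+\nu_3$ changes sign under duality, so Proposition~\ref{prop:Bott}(1) applies to at least one of $\nu$ and $\nu^*$. The bundle $\Sigma_\nu\mQ$ is stable and modular, with $c_1=0$. Hence (V) and Serre duality give
\[ h^1(\Sigma_\nu\mQ)=h^3(\Sigma_\nu\mQ)=h^1(\Sigma_{\nu^*}\mQ), \]
and these numbers are all zero. As $\oH^1(\mO_X)=0$, only $\theta$ contributes to \eqref{eq:Ext}. Finally, by simplicity and Serre duality,
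\[ \chi(\Sigma_\lambda\mQ,\Sigma_\lambda\mQ)=2-40k(\lambda)+\ext^2(\Sigma_\lambda\mQ,\Sigma_\lambda\mQ), \]
and Proposition~\ref{prop:chi} gives the value of $\ext^2$. \qed

\begin{remark}\label{rmk:table}
Every partition in the table of \cite[Theorem~3]{FO} has $\lambda_2-\lambda_4\leq3$, and Theorem~\ref{thm:C} is invariant under twists and duals. To compare the numbers, put $M=20(3\delta(\lambda)-1)=P(\lambda+\rho)-40$, so that
\[ \ext^1=20k,\qquad\ext^2=\frac{3M^2-10\varepsilon}{400}\,r_\lambda^2+40k-2 . \]
For the five infinite families of that table we find
\[
\begin{array}{lccc}\toprule
\lambda & M & \varepsilon & 3M^2-10\varepsilon\\ \midrule
(m,0,0,0) & 3m^2+12m-20 & 0 & 3(3m^2+12m-20)^2\\
(m,1,0,0) & 3m^2+10m-13 & 4(m+1)(m+4) & 27m^4+180m^3+26m^2-980m+347\\
(m,1,1,0) & 3m^2+8m-16 & 4(m-1)(m+2) & 27m^4+144m^3-136m^2-808m+848\\
(m,2,0,0) & 3m^2+8m & 10(m+1)(m+4) & 27m^4+144m^3+92m^2-500m-400\\
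(m,2,2,0) & 3m^2+4m-4 & 10(m-2)(m+1) & 27m^4+72m^3-124m^2+4m+248\\ \bottomrule
\end{array}
\]
and for the remaining rows
\[
\begin{array}{lrrrrr}\toprule
\lambda & r_\lambda & M & \varepsilon & \ext^1 & \ext^2\\ \midrule
(2,2,1,0) & 20 & 19 & 72 & 20 & 401\\
(3,2,1,0) & 64 & 40 & 135 & 40 & 35406\\
(4,2,1,0),\ (4,3,2,0) & 140 & 67 & 216 & 40 & 554121\\
(3,3,0,0) & 50 & 64 & 504 & 20 & 45338\\
(4,3,0,0) & 140 & 91 & 720 & 20 & 864545\\
(5,3,0,0) & 280 & 124 & 972 & 20 & 7136006\\
(3,3,1,0) & 60 & 51 & 280 & 20 & 45065\\
(4,3,1,0) & 175 & 76 & 432 & 40 & 996003\\
(3,3,2,0) & 45 & 44 & 112 & 20 & 23771\\ \bottomrule
\end{array}
\]
These are the values of \cite{FO}, up to one slip in the ranges printed there. The families $(m,1,1,0)$ and $(m,2,2,0)$ have $\ext^1=20$ only for $m\geq2$ and $m\geq3$ respectively, since their first members are rigid by Theorem~\ref{thm:B}.
\end{remark}

\begin{remark}
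If $\nu_2\geq4$ and $\nu_3\leq-4$, the pair $(7,3)$ contributes in total degree $1$ for both $\nu$ and $\nu^*$. So our argument does not decide whether the inclusion in Theorem~\ref{thm:C}(2) is an equality for all $\lambda$, which is the second half of \cite[Conjecture~1]{FO}.
\end{remark}

\end{document}
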